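\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\begin{document}

\title{Lower bounds on the dimension of chaotic directions for smooth Fermi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novikov's problem concerns the plane sections of the level surfaces of a triply periodic function. Novikov and Maltsev conjectured that the directions with chaotic sections form a set of Hausdorff dimension strictly between $1$ and $2$.

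Both inequalities are known for a polyhedral surface, whose chaotic directions are described by the Rauzy gasket. We prove the lower inequality, with the bound $3/2$, for $\cos x_1+\cos x_2+\cos x_3$, for all smooth functions near it, and for every function having a stability zone with a boundary point of the simplest type.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon\R^3\to\R$ be smooth and periodic under $2\pi\Z^3$. If $f$ is the dispersion relation of a metal placed in a magnetic field $H$, then the quasi-momentum of an electron moves along the intersection of a Fermi surface $\{f=c\}$ with a plane orthogonal to $H$. Novikov's problem asks for the shape of these curves.

To be precise, call \emph{trajectory} a nonsingular component of such an intersection. Assume that $H$ is \emph{totally irrational}, that is, its coordinates are rationally independent. The work of Zorich \cite{Z} and Dynnikov \cite{D1} distinguishes three cases. Either all trajectories are closed, or the open ones run in straight strips parallel to a rational plane (the regular case), or they are chaotic. In the first two cases there is $\ell\in\Z^3\setminus\{0\}$ such that $\langle\ell,\cdot\rangle$ has uniformly bounded oscillation along the trajectories. We say that $H$ is \emph{chaotic at level $c$} if no such $\ell$ exists. We write $\Ch(f)\subset\R P^2$ for the set of totally irrational directions that are chaotic at some level.

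The regular directions are grouped into \emph{stability zones} according to their rational plane. A generic function has either one zone or infinitely many \cite{D1}. For the second alternative there is the following prediction (see \cite{MN} and the survey \cite{dL2}).

\begin{conjecture}[Novikov--Maltsev]\label{conj}
If $f$ is generic and has more than one stability zone, then $1<\dimH\Ch(f)<2$.
\end{conjecture}

Rigorous bounds have come from the skew polyhedron $\{4,6\,|\,4\}$, whose chaotic directions are described by the Rauzy gasket $R$ \cite{dLD}. Avila--Hubert--Skripchenko \cite{AHS} proved that $\dimH R<2$, and Guti\'errez-Romo--Matheus \cite{GM} that $\dimH R>1.19$. It is now known that $\dimH R$ equals an affinity exponent \cite{JLPX,J}, which lies between $3/2$ \cite{JLPX} and $1.7407$ \cite{PS}. These results use the description of $R$ by three fixed projective maps. A smooth function has no such description, so the dimension formula for generic nonlinear iterated function systems in the plane \cite{LPTX} does not apply directly either. For $\cos x_1+\cos x_2+\cos x_3$, De Leo's experiments \cite{dL1} point to a dimension near $1.8$. To our knowledge, $\dimH\Ch(f)>1$ has not been proved for any smooth $f$.

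Our first theorem settles the lower inequality for the tight-binding model and its perturbations.

\begin{theorem}\label{t.A}
Let $f=t_1\cos x_1+t_2\cos x_2+t_3\cos x_3$ with $t_1,t_2,t_3>0$. If each $t_i$ is smaller than the sum of the other two, then
\[\dimH\Ch(\tilde f)\geq 3/2\]
for every smooth periodic $\tilde f$ in a $C^3$-neighbourhood of $f$. For $f$ itself, the level $c=0$ already gives a set of dimension at least $3/2$. For all other $t_1,t_2,t_3$, the set $\Ch(f)$ is empty.
\end{theorem}

It follows from a criterion that needs no symmetry and no bound on the genus. A \emph{simple edge}, defined in \S\ref{s.edge}, is a boundary point of a stability zone at which two cylinders of closed trajectories collapse, one of electron type and one of hole type.

\begin{theorem}\label{t.B}
If $f$ has a nondegenerate simple edge, then $\dimH\Ch(\tilde f)\geq3/2$ for every smooth periodic $\tilde f$ in a $C^3$-neighbourhood of $f$.
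\end{theorem}

This is not all of Conjecture~\ref{conj}. We do not prove that every generic function with several zones has a simple edge, and we do not address the upper inequality.

The strategy comes from \cite{GM}: discard most branches of a renormalization, keep a uniformly contracting family with comparable singular values, and weigh their number against these singular values. The reduction of plane sections to finitely many interval identifications is due to Dynnikov \cite{D1,D2}, and the exponent $3/2$ was first found for $R$ in \cite{JLPX}. The new difficulty is that a smooth surface carries additional parameters, the positions of its saddles, which renormalization expands. We choose the branches so as to keep them under control. The rest of the paper contains the proofs.

\section{Lower bounds on the Hausdorff dimension of the chaotic directions}

We first renormalize a combinatorial model and bound the dimension of its chaotic parameters. We then find this model on a Fermi surface.

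\subsection{General framework}

Fix real numbers $\theta,\varphi,p$ and $0<a<1$. Given $z\in\R/\Z$, assign to $(i,j)\in\Z^2$ the \emph{label} $z+i\theta+j\varphi\in\R/\Z$. The edge to the right of a vertex is \emph{open} if and only if the label is not in $I=[0,a)$. The edge above it is open if and only if the label is in $J=[p,p+a)$. We call this collection of graphs the \emph{grid} $G(\theta,\varphi,a,p)$, and we ignore null sets of $z$.

The \emph{contours} are the boundary curves of a thin neighbourhood of the vertices and open edges. Each vertex has four corners $\NW,\NE,\SE,\SW$, and each corner lies on one contour.

Suppose that $1,\theta,\varphi$ are rationally independent. Represent the labels by real numbers in a fixed interval of length $1$. The difference of the representatives of two vertices is their \emph{displacement}, an element of $\Z+\Z\theta+\Z\varphi\cong\Z^3$. The grid is \emph{tame} if some nonzero homomorphism $\ell\colon\Z^3\to\Z$ is bounded, uniformly in $z$, on the displacements between vertices of a common contour. The choice of interval does not affect this. If $1,\theta,\varphi$ are rationally independent and the grid is not tame, we call it \emph{wild}.

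\begin{lemma}\label{l.renorm}
Let $m\geq1$, $n,m',n',b_1,b_2$ be integers with $m'n-mn'=1$, and put
\[v=m\theta-n,\quad w=m'\theta-n',\quad u_1=b_1-mp,\quad u_2=u_1+b_2-m\varphi.\]
Suppose that $a<v$ and $u_1,u_2\in(mv,1-mv)$. Cut each row after every vertex with label in $[0,v)$, collapse each resulting block to its last vertex, and exchange the two axes. The result is the grid $G(\theta',\varphi',a',p')$, where
\[\theta'=\frac{\varphi-b_2w}{v},\qquad\varphi'=-\frac wv,\qquad a'=1-\frac av,\qquad p'=\frac{b_1w-p}{v}.\]
Two vertices of the new grid have their $\NE$ corners on a common contour if and only if they do in the old one. In particular, the old grid is wild if the new one is.
\end{lemma}

\begin{proof}
Consider a row with labels $y+i\theta$, where $y\in\R$. To $(i,l)\in\Z^2$ attach the real label $y+i\theta-l$ and the index $\iota=ni-ml$. The pair $(m,n)$ has index $0$ and $(m',n')$ has index $1$. So the real labels of the pairs of index $\iota$ form the coset $y+\iota w+v\Z$, and exactly one of them lies in any given interval $[s,s+v)$. Moreover,
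\begin{equation}\label{e.index}
m(y+i\theta-l)=my+iv+\iota.
\end{equation}
Say that a pair, and its vertex, has type $0$, $1$ or $2$ if its real label lies in $[0,v)$, $[p,p+v)$ or $[p+\varphi,p+\varphi+v)$, respectively. By \eqref{e.index}, for the vertices of type $0$ and index $\iota$, of type $1$ and index $\iota+b_1$, and of type $2$ and index $\iota+b_1+b_2$, the number $my+iv$ lies in
\[-\iota+[0,mv),\qquad-\iota-u_1+[0,mv),\qquad-\iota-u_2+[0,mv),\]
respectively. By the hypothesis on $u_1,u_2$, the last two vertices lie strictly between the type $0$ vertices of indices $\iota+1$ and $\iota$. Thus each block contains exactly one vertex of type $1$ and one of type $2$, and
\begin{equation}\label{e.disjoint}
[0,v)\cap[p,p+v)=\emptyset\quad\text{in }\R/\Z.
\end{equation}

The horizontal edges inside a block are open. Only four edges leaving it can be open: one at each end, the one above its type $1$ vertex, and the one below its type $2$ vertex. Their cyclic order is right, up, left, down, so collapsing the blocks preserves the contours. The $\NE$ corner of a block is that of its last vertex, and it is fixed when the axes are exchanged.

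Give the block of index $\iota$ the real label $s\in[0,v)$ of its last vertex, so that $s\equiv y+\iota w\pmod v$. The next block has label $s-w$, and the edge to it is open exactly when $s\in J'=[a,v)$. The type $1$ vertex has real label congruent to $s+b_1w$. Hence the edge above it is closed exactly when
\[s\in I'=[p-b_1w+a,\;p-b_1w+v)\pmod v.\]
The vertex above it has type $2$ and index $\iota+b_1$ in a row with $y$ replaced by $y+\varphi$. It belongs to the block of index $\iota-b_2$, whose label is $s+\varphi-b_2w$. The arcs $I'$ and $J'$ have length $v-a$, and $J'=I'+b_1w-p$. Dividing by $v$ gives the formulas. The last assertion follows because $v$, $w$, $\varphi-b_2w$ generate $\Z+\Z\theta+\Z\varphi$.
\end{proof}

A \emph{family} is a pair $\varphi,p$ of $C^2$ functions of $(\theta,a)$ on a rectangle whose bottom side lies in $\{a=0\}$. On that side we write
\[A=-\partial_ap,\qquad S=\partial_a\varphi.\]
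Let $D$ bound the first and second derivatives of $\varphi$ and $p$. Fix integers as in Lemma~\ref{l.renorm}, evaluate $A$ and $S$ at $(n/m,0)$, and put
\[\delta=b_1-m\,p(n/m,0),\qquad\tau=b_2-m\,\varphi(n/m,0).\]
Use the coordinates $x=1/(mv)\geq1$ and $a'\in[0,1]$, so that
\begin{equation}\label{e.cell}
\theta=\frac nm+\frac1{m^2x},\qquad a=\frac{1-a'}{mx}.
\end{equation}
Taylor's formula at $(n/m,0)$ gives
\begin{equation}\label{e.taylor}
xu_1=\delta x+A(1-a')+E_1,\qquad x(u_2-u_1)=\tau x-S(1-a')+E_2,
\end{equation}
where $E_1,E_2$ have $C^2$ norm $O(D/m)$ as functions of $(x,a')$. Since $mw-m'v=1$, we have $w/v=m'/m+x$. Therefore, up to additive constants,
\begin{equation}\label{e.new}
\theta'=-x(u_2-u_1),\qquad\varphi'=-x,\qquad p'=xu_1.
\end{equation}
We are free to add an integer to $\theta'$.

Suppose that $u_1,u_2\in(1/x,1-1/x)$ on a region that $(\theta',a')$ maps diffeomorphically onto a rectangle $[0,1]\times[0,\rho]$. Then $\varphi',p'$ form a new family on this rectangle, which we call a \emph{child}. We write $\Phi(\theta',a')=(\theta,a)$ and call the image of $\Phi$ the \emph{cell} of the child. Solving \eqref{e.new} for $x$ gives
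\begin{equation}\label{e.solve}
x=\mathrm{const}-\frac{\theta'+Sa'}{\tau},\qquad S'=\frac S\tau,\qquad A'=A+\frac{\delta S}{\tau},
\end{equation}
up to errors bounded by $1/m$ times a fixed power of $2+D+|\delta|+|\tau|+1/|\tau|$. For $x$, this bound holds in the $C^2$ norm.

\subsection{A uniformly contracting subsystem}

By \eqref{e.solve}, $A$ is almost preserved if $\delta$ is tiny, and $S$ almost does not decrease if $0<\tau\leq1+\varepsilon$. These are the branches we keep. Call a family \emph{$(D,\kappa)$-good} if its rectangle is $[0,1]\times[0,1/D]$, its first and second derivatives are bounded by $D$, and on the bottom side
\[A\geq2\kappa,\qquad S\geq100\kappa,\qquad S\geq\tfrac43\kappa A.\]
We write $\|\cdot\|$ for the distance to $\Z$, and $\Delta$ for the increment of a coordinate between two points.

\begin{proposition}\label{p.step}
There is an absolute constant $C$ with the following property. Let $\varepsilon\leq1/100$, $D\geq1/\varepsilon$, $\kappa\geq1$, and let $Q\geq D^C$ be an integer. Every $(D,\kappa)$-good family has at least $Q^2/C$ children that are $(2D/\varepsilon,(1-3\varepsilon)\kappa)$-good and satisfy the following.
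\begin{enumerate}
\item[(a)] Their denominators $m$ lie in $[Q,D^{10}Q]$. Their cells lie in $[\frac14,\frac34]\times(0,\frac1{100Q}]$, and the projections of the cells to the $\theta$-axis are at least $Q^{-2}$ apart.
\item[(b)] $\Phi$ is $D^CQ^{-1}$-Lipschitz and $\Phi^{-1}$ is $D^CQ^2$-Lipschitz.
\item[(c)] If $|\Delta\theta'|\leq|\Delta a'|$, then $|\Delta\theta|\leq|\Delta a|$ and $|\Delta a|\geq D^{-C}Q^{-1}|\Delta a'|$.
\item[(d)] If $|\Delta a|\leq|\Delta\theta|$, then $|\Delta a'|\leq|\Delta\theta'|\leq2D|\Delta a'|$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of the fractions.} Given reals $\xi_1,\xi_2$ and an integer $N\geq1$, there are coprime integers $0\leq k_1,k_2\leq N^2$ with $\|k_1\xi_1+k_2\xi_2\|\leq2/N$. Indeed, we may assume that $\xi_1,-\xi_2\in[0,1)$. Dirichlet's theorem gives $1\leq q\leq N^2$ and $0\leq r_1,r_2\leq q$ with $|\xi_1-r_1/q|\leq1/(qN)$ and $|\xi_2+r_2/q|\leq1/(qN)$. Take $(k_1,k_2)=(r_2,r_1)/\gcd(r_1,r_2)$, or $(1,0)$ if $r_1=r_2=0$.

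The number of reduced fractions $n_1/m_1\in[\frac14,\frac12]$ with $Q\leq m_1\leq2Q$ is at least a constant times $Q^2$. Keeping every twelfth one, we may assume that they are $3Q^{-2}$ apart. Each has a right neighbour $n_2/m_2$ with $n_2m_1-n_1m_2=1$ and $Q\leq m_2\leq3Q$, at distance at most $Q^{-2}$. Apply the previous paragraph to $\xi_i=m_i\,p(n_i/m_i,0)$ and $N=\lceil4D^4\rceil$, and set
\[(m,n)=k_1(m_1,n_1)+k_2(m_2,n_2).\]
This vector is primitive, $Q\leq m\leq D^{10}Q$, and $n/m$ lies between the two neighbours. Between them, $p(\cdot,0)$ differs from its chord by at most $DQ^{-4}$. Hence
\[|m\,p(n/m,0)-k_1\xi_1-k_2\xi_2|\leq mDQ^{-4},\]
and we can choose $b_1$ with $|\delta|\leq D^{-4}$. Choose $b_2$ so that $\tau\in[\varepsilon,1+\varepsilon)$.

\emph{The children.} Put $D'=2D/\varepsilon$ and consider the region
\[\tfrac32S\leq\tau x\leq2S,\qquad0\leq a'\leq1/D'.\]
There $100<x\leq2D^2$, $|\delta|x\leq2D^{-2}$ and $Sa'\leq\varepsilon/2$. By \eqref{e.taylor}, we have $xu_1>1$ because $A\geq2$, and $u_2>u_1$. Also, $(\tau-1)x\leq2\varepsilon S$ and $S-A\geq S/4$, so
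\[x(1-u_2)\geq(S-A)(1-a')-(\tau-1)x-1\geq\frac S5-\frac S{50}-1>1.\]
Thus $u_1,u_2\in(1/x,1-1/x)$. As $x$ varies, $\theta'$ moves monotonically over an interval of length at least $49$, and this interval shifts by less than $1$ as $a'$ varies. After adding an integer to $\theta'$, we obtain a child on $[0,1]\times[0,1/D']$.

By \eqref{e.solve}, if $C$ is large, then $|A'-A|\leq\varepsilon/10$ and $|S'-S/\tau|\leq\varepsilon/10$. The first derivatives of $\varphi'$ and $p'$ are at most $D/\varepsilon+1$, and the second derivatives are at most $1$. So the child is $(D',(1-3\varepsilon)\kappa)$-good. Items (a) and (b) follow from \eqref{e.cell}, \eqref{e.new} and \eqref{e.solve}.

\emph{The cones.} Take two points $(x,a')$ and $(\tilde x,\tilde a')$. Put $X=\tau\Delta x$ and $U=\tau x/(1-a')\in[1.5S,2.01S]$. By \eqref{e.cell}, \eqref{e.taylor} and \eqref{e.new},
\[|\Delta\theta|=\frac{|X|}{\tau m^2x\tilde x},\qquad-m\tilde x\,\Delta a=\Delta a'+\frac XU,\qquad-\Delta\theta'=X+S\Delta a'+E,\]
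where $|E|\leq D^{-2}(|X|+|\Delta a'|)$.

If $|\Delta\theta'|\leq|\Delta a'|$, then $|X|\leq(S+2)|\Delta a'|\leq0.68\,U|\Delta a'|$. Hence $m\tilde x|\Delta a|\geq0.3|\Delta a'|$, which gives (c).

If $|\Delta a|\leq|\Delta\theta|$, then $|\Delta a'+X/U|\leq2|X|/(mU)$, so $\Delta a'=-(X/U)(1+O(1/m))$. Hence $0.3|X|\leq|\Delta\theta'|\leq0.6|X|$, and $|\Delta\theta'|/|\Delta a'|$ lies in $[1,2S]$. This gives (d).
\end{proof}

\begin{remark}
We have kept about $Q^2$ branches with singular values about $Q^{-1}$ and $Q^{-2}$. For such data, the bound of Cao--Pesin--Zhao \cite{CPZ} used in \cite{GM} gives only dimension $1$. The gain below comes from (a) and (d): a strongly contracted curve meets only about $Q$ of the cells.
\end{remark}

\begin{proposition}\label{p.dim}
In a $(D,1.1)$-good family, the parameters $(\theta,a)$ with a wild grid form a set of Hausdorff dimension at least $3/2$.
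\end{proposition}

\begin{proof}
Lowering the rectangle, we may assume that $D_0=D\geq1000$. Put
\[\varepsilon_k=2^{-k}/1000,\qquad D_{k+1}=2D_k/\varepsilon_k,\qquad Q_k=2^{k^3}Q,\qquad P_k=Q_0\cdots Q_{k-1}.\]
Since $\log D_k=O(k^2)$, we can fix $Q$ so that $Q_k\geq D_k^C$ for all $k$. Since $1.1\prod(1-3\varepsilon_k)>1$, Proposition~\ref{p.step} can be applied indefinitely. We keep $\lceil Q_k^2/C\rceil$ children of each family of generation $k$. Composing the maps $\Phi$ gives nested \emph{cells of level $k$} in the initial rectangle. Let $\mu$ be the probability measure that gives equal mass to the cells of each level.

\emph{A Frostman estimate.} We have $\prod_{j\leq k}D_j=P_k^{o(1)}$ and $P_{k+1}=P_k^{1+o(1)}$. A cell of level $k$ has mass $P_k^{-2+o(1)}$. By (a) and (b), it has diameter at most $P_k^{-1+o(1)}$, and distinct cells of level $k$ are at least $P_k^{-2-o(1)}$ apart. By (c), applied to a vertical side, its projection to the $a$-axis contains an interval of length $P_k^{-1-o(1)}$.

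Let $B$ be a ball of small radius $r$, and let $2B$ be its double. Choose $k<k'$ with $P_k=r^{-1/2+o(1)}$ and $P_{k'}=r^{-1+o(1)}$, such that $2B$ meets at most one cell of level $k$ and the cells of level $k'$ have diameter at most $r$.

Consider a horizontal segment in $2B$ and a cell of level $j\geq1$. By (d) and induction, any two points of their intersection satisfy $|\Delta a|\leq|\Delta\theta|\leq D_j|\Delta a|$ in the coordinates of that cell. By (a), the segment meets at most $D_jQ_j+1$ of its children. So it meets at most $(P_{k'}/P_k)r^{-o(1)}$ cells of level $k'$.

Let $M$ be the number of cells of level $k'$ that meet $B$. They all lie in $2B$. Integrating the last bound over the height of the segment gives
\[M\,P_{k'}^{-1-o(1)}\leq4r\,(P_{k'}/P_k)\,r^{-o(1)}.\]
Hence $M\leq r^{-1/2-o(1)}$ and $\mu(B)\leq r^{3/2-o(1)}$. Every set of positive $\mu$-measure therefore has dimension at least $3/2$.

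\emph{Almost every grid is wild.} Since $\partial_a\varphi\neq0$, the parameters for which $1,\theta,\varphi$ are rationally dependent lie on countably many $C^1$ curves. These are $\mu$-null. Any other point of the support of $\mu$ gives a sequence of grids $G(\theta_k,\varphi_k,a_k,p_k)$, each obtained from the previous one by Lemma~\ref{l.renorm}.

The vertices of the $k$th grid are vertices of the initial grid. We claim that their initial labels in $[0,1)$ fill an interval, of length $L_k$ say, on which the $k$th label is obtained by rescaling and gluing the endpoints. This is clear for $k=1$. In general, the glued point is the right endpoint of the arc $J$ of the $k$th grid. It lies in the interior of the arc $[p,p+v)$ of the next step. By \eqref{e.disjoint}, the arc $[0,v)$ of that step avoids it, which proves the claim by induction.

Put $\beta_k=L_k\theta_k$. The numbers $L_k,\beta_k,L_k\varphi_k$ form a basis of $\Z+\Z\theta+\Z\varphi$, and their integer coordinates depend only on the cell of level $k$. We have $L_{k+1}=m\beta_k-nL_k$, and $L_k,\beta_k,\beta_{k+1}$ generate the group.

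Suppose that $|\ell|\leq K$ on the displacements along the contours of the initial grid. In the $k$th grid, two consecutive vertices of a row have their $\NE$ corners on one contour if the edge between them is open and the edge above the second is closed. This excludes only two arcs of labels, each of length $a_k<1/100$. Since $\theta_k\in[\frac14,\frac34]$, both $\beta_k$ and $\beta_k-L_k$ occur as displacements along contours. Thus $|\ell(L_k)|\leq2K$ for all $k$.

If $\ell$ does not vanish on both $L_k$ and $\beta_k$, then at most $(4K+1)(D_k^{10}Q_k+1)$ of the $\lceil Q_k^2/C\rceil$ children satisfy $|\ell(m\beta_k-nL_k)|\leq2K$. This proportion tends to $0$. As $\ell\neq0$, the nonvanishing holds for at least one of any two consecutive values of $k$. So the parameters that are tame for a given pair $(\ell,K)$ form a $\mu$-null set, and there are countably many such pairs.
\end{proof}

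It remains to produce a first good family. Call a smooth family \emph{nondegenerate} if on its bottom side $S\neq0$, $\partial_\theta^2\varphi\neq0$, and one of the following holds:
\begin{enumerate}
\item[(i)] $\partial_\theta(\partial_\theta^2p/\partial_\theta^2\varphi)\neq0$;
\item[(ii)] $2p+\varphi$ is an affine function of $\theta$ with integer coefficients.
\end{enumerate}
The second alternative is meant for centrally symmetric surfaces.

\begin{lemma}\label{l.start}
A nondegenerate family, and every family $C^2$-close to it, has a child that is $(D,1.1)$-good for some $D$.
\end{lemma}

\begin{proof}
If $\psi$ is smooth and $\psi''\neq0$ on a compact interval, van der Corput's second derivative test \cite[Theorem 2.2]{GK} gives $\sum_ne^{2\pi\mathrm i\,m\psi(n/m)}=O(\sqrt m)$, the sum being over the $n$ with $n/m$ in the interval. Let $m\to\infty$ through the primes, so that all but boundedly many of these fractions are reduced.

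In case (i), the second derivative of a nontrivial integer combination of $p(\cdot,0)$ and $\varphi(\cdot,0)$ vanishes at most once. So $(\delta,\tau)$ equidistributes modulo $\Z^2$ as $n$ varies. In case (ii), $\delta$ equidistributes modulo $1$, and $2\delta+\tau\in\Z$. In both cases, for any $\tau_*$ we can choose $m\to\infty$ and $n,b_1,b_2$ with
\[(\delta,\tau)\to\bigl(\tfrac12-\tfrac{\tau_*}2,\ \tau_*\bigr).\]

Fix a small $\tau_*\neq0$ with the sign of $S$. Let $x$ range over a fixed interval of length $4/|\tau_*|$ far from $0$, and let $a'$ be small. For large $m$, \eqref{e.taylor} shows that $u_1,u_2\in(0.4,0.6)$ and that $\theta'$ covers an interval between two consecutive integers. This gives a child. By \eqref{e.solve}, $S'$ is as large as we wish and $A'/S'$ is as close to $1/2$ as we wish, provided $\tau_*$ was small enough. After lowering its rectangle, the child is $(D,1.2)$-good for some $D$. The same integers give a $(2D,1.1)$-good child of any $C^2$-close family.
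\end{proof}

\subsection{Simple edges}\label{s.edge}

Let $c_0$ be a regular value of $f$, let $H_0$ be a direction, and write $h(\cdot)=\langle H,\cdot\rangle$ for the height. Orient the sections by $\nabla f\times H$ or by its opposite. Let $e,g,g'$ be a basis of $2\pi\Z^3$, and normalize $H$ by $h(e)=1$. Then $\theta=-h(g)$ and $\varphi=-h(g')$ are affine coordinates on $\R P^2$.

Suppose that $\{f=c_0\}$ contains four smooth $e$-invariant curves, named $\NW$, $\NE$, $\SE$, $\SW$, which are transverse to the planes orthogonal to $H_0$ and project to disjoint simple closed curves in the torus. In each such plane, let $\NW(i,j)$ be the point of the curve $\NW+ig+jg'$, and similarly for the other three. Cut the section at all these points, and consider the pieces that end at one of them.

We call $(H_0,c_0)$ a \emph{simple edge} if each of these pieces is a compact graph whose interior vertices are nondegenerate saddles, and the following three conditions hold.
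\begin{enumerate}
\item The pieces without saddles are arcs
\begin{align*}
&\NW(i,j)\to\NE(i,j),&&\NE(i,j)\to\NW(i+1,j),\\
&\SE(i,j)\to\SW(i,j),&&\SW(i+1,j)\to\SE(i,j).
\end{align*}
\item Up to translation there are finitely many pieces with saddles. All but two of them have one entrance and one exit.
\item The other two are \emph{necks}: two saddles joined by two oppositely directed separatrices, each saddle having one entrance and one exit. In the first neck these are $\NE(0,0)\to\NW(1,0)$ and $\SW(1,0)\to\SE(0,0)$. In the second they are $\NW(0,0)\to\NE(0,0)$ and $\SE(0,1)\to\SW(0,1)$.
\end{enumerate}
The closed loop of a neck is the remnant of a collapsed cylinder of closed trajectories.

Now perturb $(f,H_0,c_0)$ to $(\tilde f,H,c)$, with $\tilde f$ close to $f$ in $C^3$. The four transversals persist. Away from the heights of the pieces with saddles, so do the arcs in (1). Near a piece with one entrance and one exit, a trajectory that enters can only leave by that exit, so (1) persists there as well.

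Consider a neck. At each of its saddles, the nearby trajectories either go straight, from the entrance to the exit of that saddle, or turn into the loop. They do one above the height of the saddle and the other below. A trajectory leaves by the exit of the opposite saddle exactly when it turns at both. By (1), this does not happen well above or well below the neck. So one saddle turns above its height $h^-$, the other turns below its height $h^+$, and the trajectories make a U-turn exactly at the heights in $(h^-,h^+)$.

Let $I$ and $J$ be these intervals for the first and second necks, and let $a_I,a_J$ be the corresponding differences $h^+-h^-$. The heights $h^\pm$ are smooth in $(H,c)$, and depend continuously on $\tilde f$ in the $C^2$ norm.

Suppose that $a_I=a_J=a>0$, and write $J=I+p$. Measure heights from the lower endpoint of $I$. In the plane of height $z$, the U-turn at the translate of a neck by $ig+jg'+\Z e$ takes place exactly when $z+i\theta+j\varphi$ lies in $I$, respectively $J$, modulo $1$. Hence, for almost every $z$, the trajectories visit the marked points exactly as the contours of $G(\theta,\varphi,a,p)$ visit the corners.

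The marked points of a vertex $(i,j)$ lie within bounded distance of the lattice point $ig+jg'+le$ for which $z-h(ig+jg'+le)\in[0,1)$. The displacement between two vertices is therefore, up to sign, the height of the difference of their lattice points. We conclude:
\begin{equation}\label{e.wild}
\text{if $G(\theta,\varphi,a,p)$ is wild, then $H$ is totally irrational and chaotic at level $c$.}
\end{equation}

Assume that $\partial_c(a_J-a_I)\neq0$ at the edge, so that $a_I=a_J$ determines $c=c(\theta,\varphi)$. Assume also that the common value $a$ satisfies $\partial a/\partial\varphi\neq0$. Then $(\theta,a)$ are coordinates on $\R P^2$ near $H_0$, and $\varphi,p$ form a family on $a\geq0$. We call the simple edge \emph{nondegenerate} if these two assumptions hold and the family of $f$ is nondegenerate over some interval of $\theta$ near $H_0$.

\begin{proof}[Proof of Theorem~\ref{t.B}]
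The family of $\tilde f$ is $C^2$-close to that of $f$. By Lemma~\ref{l.start} it has a good child. By Proposition~\ref{p.dim}, the wild parameters of this child have dimension at least $3/2$. By Lemma~\ref{l.renorm} and \eqref{e.wild}, a diffeomorphism sends them into $\Ch(\tilde f)$.
\end{proof}

\subsection{The tight-binding model}

We now prove Theorem~\ref{t.A}. Suppose first that, say, $t_3\geq t_1+t_2$. Then $f\geq0$ on the planes $x_3\in2\pi\Z$ and $f\leq0$ on the planes $x_3\in\pi+2\pi\Z$, with equality only at critical points. Every trajectory avoids one of these two families of planes, so $x_3$ has bounded oscillation along it. Thus $\Ch(f)=\emptyset$.

Assume from now on the strict triangle inequalities. We find a simple edge with $c_0=0$ and $H_0$ proportional to $(\alpha,0,1)$. Write
\[f=t_2\cos x_2+F(x_1,x_3),\qquad F=t_1\cos x_1+t_3\cos x_3.\]

\emph{The ovals.} Since $F<t_2$ on the boundary of the square $[-\pi,\pi]^2$, the set $\{F\geq t_2\}$ consists of the $2\pi\Z^2$-translates of a centrally symmetric disc $O$ inside this square. Along $\partial O$, with $y=\cos x_1$, we compute
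\[F_{11}F_3^2-2F_{13}F_1F_3+F_{33}F_1^2=-t_1\bigl(t_1t_2y^2+(t_3^2-t_1^2-t_2^2)y+t_1t_2\bigr).\]
The quadratic polynomial has negative discriminant by the triangle inequalities, so $\partial O$ has positive curvature. The set $\{F\leq-t_2\}$ is the translate of $\{F\geq t_2\}$ by $(\pi,\pi)$.

Let $\sigma(\alpha)$ be the maximum of $\alpha x_1+x_3$ on $O$. We have $\sigma(0)>0$. We also have $\sigma(1)<\pi$, because $|F|\leq|t_1-t_3|<t_2$ on the line $x_1+x_3=\pi$. Fix $\alpha\in(0,1)$ with $\sigma(\alpha)=\pi\alpha$.

The images of the ovals $O+(2\pi i,0)$ under $\alpha x_1+x_3$ then tile $\R$. So each line $\alpha x_1+x_3=\mathrm{const}$ either crosses one of these ovals or is tangent to two consecutive ones. The segment joining the points of tangency on $O$ and $O+(2\pi,0)$ consists of points $(\pi+s,-\alpha s)$ with $|s|<\pi$. In its interior,
\[t_2>F=t_3\cos\alpha s-t_1\cos s\geq(t_3-t_1)\cos\alpha s>-t_2.\]
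Let $W_0$ be the union of this row of ovals and of the tangent segments between them. Put $W_j=W_0+(0,2\pi j)$ and $K_j=W_j+(\pi,\pi)$. The segments are parallel and their interiors meet no oval, so these sets are pairwise disjoint. Each of our lines meets each of them in a compact interval, in the order $\dots,W_0,K_0,W_1,K_1,\dots$.

\emph{The edge.} Choose smooth curves transverse to the lines and $2\pi$-periodic in $x_1$, one between $K_0$ and $W_1$ and one between $W_0$ and $K_0$. On them $|F|<t_2$, so each has one lift to $\{f=0\}$ with $x_2\in(0,\pi)$ and one with $x_2\in(\pi,2\pi)$. Call the lifts of the first curve $\NW$ and $\NE$, and those of the second $\SW$ and $\SE$, in this order. Let $e,g,g'$ be $2\pi$ times the standard basis.

Over the part of a line between two consecutive sets $W_j,K_{j'}$, the section is $\cos x_2=-F/t_2$. This is a curve periodic in $x_2$, which reaches the end in $W_j$ at $x_2\in\pi+2\pi\Z$ and the end in $K_{j'}$ at $x_2\in2\pi\Z$. This gives condition (1).

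Singular points occur only over the points of tangency. They are nondegenerate saddles because the ovals have positive curvature. Over a tangent segment of $W_1$, two saddles at $x_2=\pi$ are joined by two arcs, and they form the second neck. A tangent segment of $K_0$ gives the first neck, at $x_2=2\pi$. So $(H_0,0)$ is a simple edge.

\emph{Nondegeneracy.} The two necks are centred at $o_I=(2\pi,2\pi,\pi)$ and $o_J=(\pi,\pi,2\pi)$. The point reflections in these centres preserve $f$ and exchange the two saddles of the corresponding neck. Let $s=s(H,c)$ be the saddle of height $h^+$ in the second neck. Then
\[a_J=2\langle H,s-o_J\rangle.\]
We have $\nabla f(s)=\lambda H$ with $\lambda\neq0$, so $\partial_ca_J=2/\lambda\neq0$. Translation by $(\pi,\pi,\pi)$ changes the sign of $f$ and exchanges the necks, so $a_I(H,c)=a_J(H,-c)$. Hence $\partial_c(a_J-a_I)\neq0$ at the edge, and the solution of $a_I=a_J$ is $c(\theta,\varphi)\equiv0$.

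Since $s$ is a critical point of the height on the surface, the differential of $a$ with respect to $H$ is $2(s-o_J)$. Its third coordinate is nonzero at the edge, because the tangent segment has slope $-\alpha\neq0$. Thus $\partial a/\partial\varphi\neq0$.

Suppose that the curve $\{a=0\}$ were straight near $H_0$. Then $s-o_J$ would keep a fixed direction along it. The point $s$ is not constant, as $H$ is normal to the surface at $s$. So $\{f=0\}$ would contain a segment of a line through $o_J$, and by analyticity $f(o_J)=0$. But $f(o_J)=t_3-t_1-t_2\neq0$. Hence $\partial_\theta^2\varphi\neq0$ on some interval of the bottom side.

Finally, $I$ and $J$ have the same length and are centred at $h(o_I)$ and $h(o_J)$. Therefore
\[2p=h(2o_J-2o_I)=h(g'-e-g)=-\varphi-1+\theta,\]
which is condition (ii). The edge is nondegenerate, and Theorem~\ref{t.B} applies. For $f$ itself, all the directions obtained are chaotic at the level $c(\theta,\varphi)=0$. This proves Theorem~\ref{t.A}.\qed

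\begin{thebibliography}{LPTX}

\bibitem[AHS]{AHS} A. Avila, P. Hubert and A. Skripchenko, \emph{On the Hausdorff dimension of the Rauzy gasket}, Bull. Soc. Math. France 144 (2016).

\bibitem[CPZ]{CPZ} Y. Cao, Y. Pesin and Y. Zhao, \emph{Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure}, Geom. Funct. Anal. 29 (2019).

\bibitem[dL1]{dL1} R. De Leo, \emph{Numerical analysis of the Novikov problem of a normal metal in a strong magnetic field}, SIAM J. Appl. Dyn. Syst. 2 (2003).

\bibitem[dL2]{dL2} R. De Leo, \emph{A survey on quasiperiodic topology}, arXiv:1711.01716.

\bibitem[dLD]{dLD} R. De Leo and I. Dynnikov, \emph{Geometry of plane sections of the infinite regular skew polyhedron $\{4,6\,|\,4\}$}, Geom. Dedicata 138 (2009).

\bibitem[D1]{D1} I. Dynnikov, \emph{The geometry of stability regions in Novikov's problem on the semiclassical motion of an electron}, Russian Math. Surveys 54 (1999).

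\bibitem[D2]{D2} I. Dynnikov, \emph{Interval identification systems and plane sections of 3-periodic surfaces}, Proc. Steklov Inst. Math. 263 (2008).

\bibitem[GK]{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem[GM]{GM} R. Guti\'errez-Romo and C. Matheus, \emph{Lower bounds on the dimension of the Rauzy gasket}, Bull. Soc. Math. France 148 (2020).

\bibitem[JLPX]{JLPX} Y. Jiao, J. Li, W. Pan and D. Xu, \emph{On the dimension of limit sets on $\mathbb P(\R^3)$ via stationary measures: variational principles and applications}, arXiv:2311.10262.

\bibitem[J]{J} N. Jurga, \emph{Hausdorff dimension of the Rauzy gasket}, arXiv:2312.04999.

\bibitem[LPTX]{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

\bibitem[MN]{MN} A. Maltsev and S. Novikov, \emph{Dynamical systems, topology, and conductivity in normal metals}, J. Stat. Phys. 115 (2004).

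\bibitem[PS]{PS} M. Pollicott and B. Sewell, \emph{An upper bound on the dimension of the Rauzy gasket}, Bull. Soc. Math. France 151 (2023).

\bibitem[Z]{Z} A. Zorich, \emph{A problem of Novikov on the semiclassical motion of an electron in a uniform almost rational magnetic field}, Russian Math. Surveys 39 (1984).

\end{thebibliography}

\end{document}
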